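\documentclass[aps,prx,reprint,onecolumn,tightenlines,11pt,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

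\begin{document}
\title{Peak and perfect state transfer at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent
We study how large an unweighted graph must be to support state transfer at distance $d$.
We show that Laplacian peak state transfer requires $\Omega(d^5/\log^2 d)$ edges and $\Omega(d^3/\log d)$ vertices.
This improves the $\Omega(d^2)$ edge bound of Osborne and Houck, and shows that their family with $\Theta(d^5)$ edges and $\Theta(d^3)$ vertices has the optimal exponents. For Laplacian integral graphs we remove the logarithms.
We then construct, for every $d$, a regular graph with polynomially many vertices that has \emph{perfect} state transfer at distance $d$, for both the adjacency and the Laplacian matrix.
Earlier families grow exponentially. The construction answers a question of Coutinho, and shows that the exponential lower bound of Osborne and Houck is false without its equitability hypothesis.
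\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A quantum processor has to move states between qubits that do not interact directly. One way to do so without active control is to couple the qubits along the edges of a fixed graph and let the system evolve \cite{bose}. A single excitation then evolves by $\ee^{\ii tM}$, where $M$ is the adjacency matrix $A$ or the Laplacian $L$, depending on the interaction. There is perfect state transfer between vertices $u$ and $v$ if $|(\ee^{\ii tM})_{u,v}|=1$ at some time $t$. Every vertex costs a qubit and every edge a coupler, so one wants $u$ and $v$ to be far apart in a graph that is as small as possible.

Coutinho, Guo, and Schmeits \cite{cgs} introduced a relaxation. Write $M=\sum_\theta\theta E_\theta$ for the spectral decomposition. There is peak state transfer between $u$ and $v$ if $|(\ee^{\ii tM})_{u,v}|$ attains its upper bound $\sum_\theta|(E_\theta)_{u,v}|$ at some time. They asked what this costs.

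\begin{prob}[of Coutinho, Guo, and Schmeits \cite{cgs}]
How many edges $m$ must a graph have if it admits peak state transfer at distance $d$?
\end{prob}

Osborne and Houck \cite{oh} settled the adjacency case, where the answer is $(1+o(1))d^3/24$. In the Laplacian case they proved $m\ge d(d+1)/4$, gave a family with $m=\Theta(d^5)$, and asked for the gap to be narrowed. We prove in Theorem \ref{thm:lower} that
\[
m\ge(1-o(1))\frac{d^5}{1600\pi^2\log^2d}.
\]
The least possible number of edges is therefore $d^{5+o(1)}$. Likewise, the least possible number of vertices is $d^{3+o(1)}$. For Laplacian integral graphs, a class that contains the family of \cite{oh}, we obtain the exact orders $d^5$ and $d^3$.

The corresponding question for perfect state transfer is older, and the gap has been much wider.

\begin{prob}[of Coutinho \cite{coutinho}]\label{prob:pst}
Does perfect state transfer at distance $d$ force a graph to have size exponential in $d$, or is there a family of polynomial size?
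\end{prob}

The hypercubes and the Cartesian powers of the three-vertex path achieve distance $d$ with $2^d$ and $3^{d/2}$ vertices \cite{christandl}. Kay \cite{kay} reduced this to about $2^{0.61d}$, which to our knowledge is the best previous construction. The known unconditional lower bounds are polynomial \cite{coutinho,oh}. Osborne and Houck proved that Laplacian perfect state transfer at distance $d>1$ needs at least $2^{\lfloor d/2\rfloor+1}$ vertices if the distance partition about $u$ is almost equitable. They also asked whether a Laplacian family of polynomial size can have peak amplitude bounded away from zero.

We resolve Problem \ref{prob:pst} in Theorem \ref{thm:pst}: for every $d$ there is a regular graph of size polynomial in $d$ with perfect state transfer at distance $d$. Since the graph is regular, the transfer occurs for both $A$ and $L$. In particular, the last question has a positive answer, with amplitude one. The degree of our polynomial is large, and we have not tried to optimize it.

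\section{Preliminaries}
Graphs are finite, simple, and unweighted, with $n$ vertices and $m$ edges. Logarithms are natural. We write $[k]=\{1,\dots,k\}$, $\one_U$ for the indicator vector of a set $U$, and $\one$ for the all-ones vector. The mutual eigenvalue support of $u$ and $v$ is
\[
\ev_M(u,v)=\{\theta:(E_\theta)_{u,v}\neq0\}.
\]
Since $\sum_\theta|(E_\theta)_{u,v}|\le1$, perfect state transfer is a special case of peak state transfer. Our lower bounds use only the following consequence of the latter.

\begin{theorem}[Coutinho-Guo-Schmeits \cite{cgs}, Corollary 5.4]\label{thm:cgs}
If a connected graph has Laplacian peak state transfer between distinct vertices $u$ and $v$, then $\ev_L(u,v)\subset\Z$.
\end{theorem}

A \emph{chain} has independent vertex classes of sizes $b_0,\dots,b_d$, with consecutive classes completely joined and no other edges.

\begin{theorem}[Osborne-Houck \cite{oh}, Section IV]\label{thm:oh}
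The chain $P_d$ with $b_i=(i+1)(2d+2-i)/2$ has Laplacian peak state transfer between any vertex of its first class and any vertex of its last. It has $\Theta(d^3)$ vertices and $\Theta(d^5)$ edges.
\end{theorem}

We will also use the standard weighted path with perfect state transfer. For $N\ge1$, let $e_0,\dots,e_N$ be the standard basis of $\R^{N+1}$ and set
\[
\beta_{N,a}=\sqrt{a(N+1-a)},\qquad F_N=\sum_{a=1}^N\beta_{N,a}\,e_ae_{a-1}^\intercal,\qquad J_N=\tfrac12(F_N+F_N^\intercal).
\]
Then $J_N$ is the $x$-component of a spin $N/2$. Its eigenvalues are $-N/2,-N/2+1,\dots,N/2$, and $\ee^{\ii\pi J_N}e_a=\ii^Ne_{N-a}$ \cite{christandl}. If $4\mid N$, its spectrum is integral, and so
\begin{equation}\label{eq:spin}
\ee^{\ii\pi\omega J_N}e_a=e_{N-a}\qquad\text{for every odd integer }\omega .
\end{equation}

\subsection{Quaternions}
We regard the quaternions as the Euclidean space $\R^4$ with orthonormal basis $\cB=\{1,\mathbf i,\mathbf j,\mathbf k\}$. All spaces built from them are treated as real vector spaces. The scalar $\ii$ in $\ee^{\ii tM}$ acts on their complexifications and is unrelated to $\mathbf i$. A quaternion is \emph{integral} if its four coordinates are integers. By Lagrange's four-square theorem, every positive integer is $|q|^2$ for an integral $q$. We need a version in which $q$ is nearly real.

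\begin{lemma}\label{lem:quat}
Let $k$ and $T$ be positive integers with $T$ odd. There is a quaternion $q$ such that $Tq$ is integral, $|q|^2=k$, and $|q-\sqrt k|\le2\sqrt{k/T}$.
\end{lemma}
\begin{proof}
If $q$ works for $k$, then $2q$ works for $4k$, so assume $4\nmid k$. Choose an integer $a$ with $T\sqrt k-2<a\le T\sqrt k$, taking $a$ odd if $k\equiv3\bmod4$ and even otherwise. Then $a\geq0$, and $T^2k-a^2$ is nonnegative and congruent to $1$ or $2$ modulo $4$. By Legendre's three-square theorem it equals $a_1^2+a_2^2+a_3^2$ for some integers $a_1,a_2,a_3$. Put $q=(a+a_1\mathbf i+a_2\mathbf j+a_3\mathbf k)/T$. Then $|q|^2=k$, and $|q-\sqrt k|^2=2\sqrt k(T\sqrt k-a)/T\le4k/T$.
\end{proof}

\subsection{Rounding along a partition}
The next lemma is the familiar passage from a quotient to a graph with an equitable partition.

\begin{lemma}\label{lem:round}
Let $Y$ be a symmetric matrix with entries in $[0,1]$ whose index set is partitioned into cells. Suppose that, for every ordered pair of cells $(P,P')$, the block $P\times P'$ of $Y$ is a constant $y$ with $y|P'|\in\Z$. Then there is a $0/1$ matrix $\tilde Y$ in which each such block has $y|P'|$ ones in every row and $y|P|$ ones in every column. In particular, $\tilde Y\phi=\tilde Y^\intercal\phi=Y\phi$ whenever $\phi$ is constant on cells.
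\end{lemma}
\begin{proof}
Identify $P'$ with the integers modulo $|P'|$ and put $k=y|P'|$. For $0\le j<|P|$, place the ones of row $j$ in columns $jk,\dots,jk+k-1$. Together these are $y|P||P'|$ consecutive residues. By the symmetry of $Y$, the number $y|P|$ is an integer, so each column is used exactly $y|P|$ times.
\end{proof}

\section{The cost of Laplacian peak state transfer}
Throughout this section $G$ is connected, and $u$ and $v$ are at distance $d\geq1$. Let $V_k$ be the set of vertices at distance $k$ from $u$. For $k\in[d]$, let $m_k\geq1$ be the number of edges between $V_{k-1}$ and $V_k$. Since $G$ is simple,
\begin{equation}\label{eq:simple}
\sqrt{m_k}\le\sqrt{|V_{k-1}||V_k|}\le\tfrac12(|V_{k-1}|+|V_k|).
\end{equation}

The trace argument of \cite{oh} counts the eigenvalues in $\ev_L(u,v)$. We use their integrality differently. It makes $(\ee^{-zL})_{u,v}$ periodic in $\operatorname{Im}z$ with mean $1/n$, and a sparse graph cannot carry that much heat over a long distance.

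\subsection{An off-diagonal estimate}
The proof of the following lemma is Davies's method of exponential weights \cite{davies}. See \cite{bhy} for related estimates on graphs and \cite{cs} for complex times. The feature we need is that the weights depend only on the numbers $m_k$, and not on the degrees.

\begin{lemma}\label{lem:heat}
Let $\kappa>0$ and $\ell_k=\arsinh(\kappa^{1/2}m_k^{-1/4})$. For $z=t+\ii s$ with $t>0$,
\[
|(\ee^{-zL})_{u,v}|\le\exp\Bigl(\frac{\kappa|z|^2}{t}-\sum_{k=1}^d\ell_k\Bigr).
\]
\end{lemma}
\begin{proof}
Let $f(x)$ be the sum of $\ell_k$ over $k\le\min\{d,\dist(u,x)\}$. Regard $f$ as a diagonal matrix, and put $L_f=\ee^fL\ee^{-f}$. Fix a complex vector $\psi$. For an edge $xy$, write $\ell=f(y)-f(x)$, $w=\overline{\psi_x}\psi_y$, and $\nabla=|\psi_x-\psi_y|$. This edge contributes
\[
\zeta_{xy}=\nabla^2-2(\cosh\ell-1)\operatorname{Re}w+2\ii\sinh\ell\,\operatorname{Im}w
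\]
to $\psi^*L_f\psi$. We have $|\operatorname{Im}w|\le\min\{|\psi_x|,|\psi_y|\}\nabla\le|w|^{1/2}\nabla$ and $2(\cosh\ell-1)\le\sinh^2\ell$. Maximizing over $\nabla$ gives
\[
-\operatorname{Re}(z\zeta_{xy})\le-t\nabla^2+t|w|\sinh^2\ell+2|s\sinh\ell|\,|w|^{1/2}\nabla\le\frac{|z|^2}{t}\,|\psi_x||\psi_y|\sinh^2\ell .
\]
Only edges between $V_{k-1}$ and $V_k$ with $k\in[d]$ have $\ell\ne0$, and on these $\sinh^2\ell=\kappa/\sqrt{m_k}$. Let $\psi^{(k)}$ be the restriction of $\psi$ to $V_k$. By Cauchy--Schwarz, the sum of $|\psi_x||\psi_y|$ over these $m_k$ edges is at most $\sqrt{m_k}\,\|\psi^{(k-1)}\|\|\psi^{(k)}\|$. Hence
\[
-\operatorname{Re}(z\,\psi^*L_f\psi)\le\frac{\kappa|z|^2}{t}\sum_{k=1}^d\|\psi^{(k-1)}\|\|\psi^{(k)}\|\le\frac{\kappa|z|^2}{t}\|\psi\|^2 .
\]
Apply this to $\psi(r)=\ee^{-rzL_f}e_u$ for $0\le r\le1$. We get $\frac{\mathrm d}{\mathrm dr}\|\psi\|^2\le2\kappa|z|^2t^{-1}\|\psi\|^2$, so $\|\psi(1)\|\le\ee^{\kappa|z|^2/t}$. The $v$ entry of $\psi(1)$ is $\ee^{f(v)}(\ee^{-zL})_{v,u}$, and the lemma follows.
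\end{proof}

\subsection{Edge and vertex bounds}
\begin{theorem}\label{thm:lower}
Let $G$ be a connected graph with $n$ vertices and $m$ edges admitting Laplacian peak state transfer at distance $d$. Then
\begin{equation}\label{eq:lower}
\min\{n,\sqrt{dm}\}\ge\frac{d\log n}{2\pi\sinh^2(2d^{-1}\log n)} .
\end{equation}
Consequently, as $d\to\infty$,
\[
m\ge(1-o(1))\frac{d^5}{1600\pi^2\log^2d},\qquad n\ge(1-o(1))\frac{d^3}{24\pi\log d}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:cgs}, every $\theta\in\ev_L(u,v)$ is an integer, so
\[
\frac1{2\pi}\int_{-\pi}^{\pi}(\ee^{-(\pi+\ii s)L})_{u,v}\,\mathrm ds=(E_0)_{u,v}=\frac1n .
\]
On this segment $|z|^2/\operatorname{Re}z\le2\pi$. Lemma \ref{lem:heat} with $\kappa=(\log n)/2\pi$ therefore gives
\[
\sum_{k=1}^d\ell_k\le\log n+2\pi\kappa=2\log n.
\]
The function $x\mapsto\arsinh\sqrt{\kappa/x}$ is convex, since its derivative $-\sqrt\kappa/(2x\sqrt{x+\kappa})$ is increasing. Put $\bar x=d^{-1}\sum_k\sqrt{m_k}$. Jensen's inequality gives $d\arsinh\sqrt{\kappa/\bar x}\le2\log n$, that is,
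\[
\bar x\ge\frac{\kappa}{\sinh^2(2d^{-1}\log n)}.
\]
Now $d\bar x\le n$ by (\ref{eq:simple}), and $d\bar x\le\sqrt{dm}$ by Cauchy--Schwarz. This proves (\ref{eq:lower}).

When $n\le d^5+1$, the right side of (\ref{eq:lower}) is $(1-o(1))d^3/(8\pi\log n)$. For the edge bound we may assume $m\le d^5$, and hence $n\le d^5+1$. For the vertex bound we may assume $n\le d^3$. Substituting these bounds on $\log n$ finishes the proof.
\end{proof}

By Theorem \ref{thm:oh}, neither exponent can be increased.

\subsection{Laplacian integral graphs}
Peak state transfer places no condition on eigenvalues outside $\ev_L(u,v)$. If none of these lies in $(0,1)$, the logarithms can be removed. The vertex bound below also follows from a diameter bound of Chen, Li, and Wang \cite{clw}, who use test functions of the same kind.

\begin{proposition}\label{prop:integral}
If a connected graph has two vertices at distance $d$ and no Laplacian eigenvalue in $(0,1)$, then $m=\Omega(d^5)$ and $n=\Omega(d^3)$.
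\end{proposition}
\begin{proof}
Assume $d\ge5$, and let $r=\lfloor(d-1)/2\rfloor$. The balls of radius $r$ about $u$ and $v$ are disjoint, so we may assume the first has at most $n/2$ vertices. Let $n_k$ be the size of the ball of radius $k$ about $u$. For $k\geq1$ with $2k\le r$, define
\[
R_k=\sum_{j=k+1}^{2k}\frac1{m_j},\qquad \Sigma_k=\sum_{j=k+1}^{2k}\sqrt{m_j},\qquad \phi(x)=\sum_{\substack{k<j\le2k\\ j>\dist(u,x)}}\frac1{m_j}.
\]
Then $\phi^\intercal L\phi=R_k$, and $\phi=R_k$ on the ball of radius $k$. Since $\phi$ is supported on at most $n/2$ vertices, its projection orthogonal to $\one$ has squared norm at least $\|\phi\|^2/2\ge n_kR_k^2/2$. The spectral hypothesis gives $R_k\geq n_kR_k^2/2$. H\"older's inequality gives $k^3\le R_k\Sigma_k^2$. Together with (\ref{eq:simple}), these yield
\[
n_{2k}^2\ge\Sigma_k^2\ge k^3n_k/2 .
\]
Thus $n_k\ge k^3/128$ implies $n_{2k}\ge\Sigma_k\ge k^3/16=(2k)^3/128$. By induction from $k=1$, we have $\Sigma_k\ge k^3/16$ for every power of two with $2k\le r$. The largest such $k$ exceeds $r/4$, and it gives $n\ge k^3/16$ and $m\ge\Sigma_k^2/k\ge k^5/256$.
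\end{proof}

\begin{remark}
A chain with Laplacian peak state transfer between its end classes is Laplacian integral. Indeed, the eigenvalues of its quotient form $\ev_L(u,v)$ \cite[Section IV]{oh}, and its other eigenvalues are vertex degrees. Hence $P_d$ is optimal up to a constant factor among chains, and among all Laplacian integral graphs.
\end{remark}

\section{Perfect state transfer in polynomial size}
The path $J_d$ is small, but its weights are irrational. Quaternions let us replace each weight by a small rational matrix, at the price of negative entries. To remove the signs, we start from a larger model in which the part responsible for transfer is a small perturbation of a periodic part with nonnegative entries. The last step removes the weights while keeping the input and output at single vertices.

Until the proof of Theorem \ref{thm:pst}, $d$ is a positive multiple of four.

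\subsection{A model with a constant eigenvector}
Write $\beta_a=\beta_{d,a}$, $F=F_d$, $J=J_d$, $z_a=a-d/2$, and $Z=\operatorname{diag}(z_0,\dots,z_d)$. On real $(d+1)\times(d+1)$ matrices $\Psi$ with the Frobenius inner product, define the symmetric operators
\begin{equation}\label{eq:model}
\cK(\Psi)=d^2\Psi+2Z\Psi Z+F\Psi F^\intercal+F^\intercal\Psi F,\qquad \cM(\Psi)=[J,[J,\Psi]].
\end{equation}
Up to a sign and a shift, $\cK$ is the Laplacian of the fuzzy sphere \cite{madore}. Set
\[
\mu=16d^6,\qquad H=\mu\cK+\cM,\qquad \delta_c=e_ce_c^\intercal .
\]

\begin{lemma}\label{lem:model}
The operator $H$ has the following properties.
\begin{enumerate}
\item[\textup{(i)}] The identity matrix $\sum_c\delta_c$ is an eigenvector, with eigenvalue $\rho=\mu d(3d+2)/2$.
\item[\textup{(ii)}] $\ee^{\ii\pi H}$ exchanges $\delta_0$ and $\delta_d$.
\item[\textup{(iii)}] $\|H\delta_0\|^2=\|H\delta_d\|^2=\nu d/4$ for an odd integer $\nu$.
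\end{enumerate}
\end{lemma}
\begin{proof}
The matrices $J$, $J'=(F-F^\intercal)/2\ii$, and $Z$ are the three components of a spin $d/2$, and their squares sum to $d(d+2)/4$ times the identity. Expanding the commutators gives
\[
\cK=\tfrac12d(3d+2)-\Delta,\qquad\Delta=(\ad J)^2+(\ad J')^2+(\ad Z)^2 .
\]
Here $\Delta$ is the Casimir operator on the space of matrices, which is the sum of the representations of spins $j=0,\dots,d$. So $\Delta$ commutes with $\ad J$ and has eigenvalues $j(j+1)$. Both $\Delta$ and $\cM$ annihilate the identity, which proves (i).

All eigenvalues of $\cK$ are even integers, and $\cK$ commutes with $\cM$, so $\ee^{\ii\pi H}=\ee^{\ii\pi\cM}$. The eigenvalues of $\ad J$ are integers, and an integer has the same parity as its square. Hence $\ee^{\ii\pi\cM}=\ee^{\ii\pi\ad J}$, which is conjugation by $\ee^{\ii\pi J}$. Now (ii) follows from (\ref{eq:spin}).

By (ii), the two norms in (iii) agree. From (\ref{eq:model}),
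\[
H\delta_0=\tfrac d2(3\mu d+1)\delta_0+\tfrac d2(2\mu-1)\delta_1+\tfrac14\sqrt{2d(d-1)}\,(e_2e_0^\intercal+e_0e_2^\intercal).
\]
Thus $\nu=d(3\mu d+1)^2+d(2\mu-1)^2+d-1$, which is odd.
\end{proof}

\subsection{Removing irrational and negative weights}
We now turn $H$ into a regular weighted graph with rational weights of polynomial size. Each $\delta_c$ becomes the uniform vector on a layer. The off-diagonal matrix entries become antisymmetric vectors on pairs of vertices, as in the double cover of a signed graph \cite{signed}. Fix the odd integer
\[
T=(64d^6+1)^2.
\]

\begin{proposition}\label{prop:weighted}
There is a symmetric matrix $X$, indexed by a disjoint union $\cC=\cC_0\cup\dots\cup\cC_d$ of layers of size $2d^2$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $8T^2d^2X$ has integer entries.
\item[\textup{(ii)}] For $x\in\cC_c$ and $y\in\cC_{c'}$, the entry $X_{x,y}$ is positive if $|c-c'|\le1$ and zero otherwise.
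\item[\textup{(iii)}] Every row sums to $\rho$, and $\ee^{\ii\pi X}$ exchanges $\one_{\cC_0}$ and $\one_{\cC_d}$.
\item[\textup{(iv)}] The rows indexed by $\cC_0$ are equal, as are those indexed by $\cC_d$. Each of these rows has squared norm $\nu/(8d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A change of gauge.} By Lemma \ref{lem:quat}, choose quaternions $q_1,\dots,q_d$ with $Tq_a$ integral, $|q_a|=\beta_a$, and $|q_a-\beta_a|\le2\beta_a/\sqrt T$. Define unit quaternions by $w_0=1$ and $w_a=q_aw_{a-1}/\beta_a$, and let $\Gamma=\operatorname{diag}(w_0,\dots,w_d)$. Then
\[
\Gamma F\Gamma^*=\hat F:=\sum_{a=1}^dq_a\,e_ae_{a-1}^\intercal,\qquad\Gamma Z\Gamma^*=Z.
\]
Extend $\cK$, $\cM$, and $H$ to quaternionic matrices by the formulas (\ref{eq:model}). The map $\cG(\Psi)=\Gamma\Psi\Gamma^*$ is orthogonal and fixes every $\delta_c$. The symmetric operator $\cG H\cG^{-1}$ is given by the same formulas as $H$, with $\hat F$ and $\hat F^*$ in place of $F$ and $F^\intercal$.

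Let $\cV$ be the real space of quaternionic matrices $\Psi$ with real diagonal and with $\Psi_{a,b}=0$ whenever $a-b$ is odd. Let $\hat H$ be the compression of $\cG H\cG^{-1}$ to $\cV$. The real matrices in $\cV$ are preserved by $H$, and $\cG$ maps them into $\cV$. Hence $\hat H\cG(\Psi)=\cG(H\Psi)$ for every real $\Psi\in\cV$. It follows that Lemma \ref{lem:model} holds with $\hat H$ in place of $H$.

An orthonormal basis of $\cV$ consists of the $\delta_c$ and the matrices
\[
\varepsilon_{c,\lambda}=\iota\,e_{c+k}e_{c-k}^\intercal,\qquad\lambda=(k,\iota),\quad0<|k|\le\min\{c,d-c\},\quad\iota\in\cB .
\]
Call $c$ the level of such a basis vector. In this basis the entries of $\hat H$ lie in $(4T^2)^{-1}\Z$. They vanish between levels that differ by more than one, since each term of (\ref{eq:model}) changes $a+b$ by $0$ or $\pm2$.

The operator $\cK$ preserves $\cV$, and $\hat H/\mu$ is close to it. Indeed, $\cG\cK\cG^{-1}-\cK$ is the sum of the map $\Psi\mapsto\hat F\Psi\hat F^*-F\Psi F^\intercal$ and its adjoint. This map has operator norm at most $\max_{a,b}4\beta_a\beta_b/\sqrt T\le4d^2/\sqrt T$. Also $\|\cM\|=d^2$. Hence, on $\cV$,
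\begin{equation}\label{eq:error}
\|\hat H/\mu-\cK\|\le\frac{8d^2}{\sqrt T}+\frac{d^2}{\mu}<\frac1{4d^4}.
\end{equation}

\emph{The diagonal dominates.} On the span of the $\delta_c$, the operator $\cK$ acts by the symmetric tridiagonal matrix $h$ with
\[
h_{c,c}=d^2+2z_c^2,\qquad h_{c-1,c}=\beta_c^2 .
\]
For fixed $\lambda=(k,\iota)$, it acts on the span of the $\varepsilon_{c,\lambda}$ by the symmetric tridiagonal matrix $h^\lambda$ with
\[
\begin{aligned}
h^\lambda_{c,c}&=d^2+2z_{c+k}z_{c-k}=h_{c,c}-2k^2,\\
h^\lambda_{c-1,c}&=\beta_{c+k}\beta_{c-k}\le\tfrac12(\beta_{c+k}^2+\beta_{c-k}^2)=h_{c-1,c}-k^2 .
\end{aligned}
\]
There are $4d\le d^2$ labels $\lambda$. Add dummy labels to obtain a set $\Lambda$ of size $d^2$, and put $h^\lambda_{c,c'}=0$ if $\varepsilon_{c,\lambda}$ or $\varepsilon_{c',\lambda}$ does not exist. For $|c-c'|\le1$ we then have
\begin{equation}\label{eq:dominate}
1\le h_{c,c'}\le2d^2,\qquad0\le h^\lambda_{c,c'}\le h_{c,c'}-1 .
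\end{equation}

\emph{The matrix $X$.} Let $\cC_c=\{c\}\times\Lambda\times\{\pm1\}$, and define an isometry $\Phi:\cV\to\R^{\cC}$ by
\[
\Phi\delta_c=\frac{\one_{\cC_c}}{d\sqrt2},\qquad\Phi\varepsilon_{c,\lambda}=\frac{e_{(c,\lambda,1)}-e_{(c,\lambda,-1)}}{\sqrt2}.
\]
Put $\epsilon=1/(2d^2)$. For $x=(c,\lambda,s)$ and $y=(c',\lambda',s')$, let $\chi$ be $1$ if $\lambda=\lambda'$ and $0$ otherwise, and define
\[
R_{x,y}=\begin{cases}\frac12(1-\epsilon)h_{c,c'}(\chi-d^{-2})&\text{if }0<c,c'<d,\\0&\text{otherwise.}\end{cases}
\]
These entries do not depend on $s'$ and sum to zero over $\lambda'$, so $R\Phi=0$. Set
\[
X=\Phi\hat H\Phi^\intercal+\mu R.
\]
Then $X\Phi=\Phi\hat H$, so (iii) follows from Lemma \ref{lem:model}. The matrix $\mu R$ has integer entries, and any product of two entries of $\Phi$ lies in $(2d^2)^{-1}\Z$. This gives (i).

The only basis vector of level $0$ is $\delta_0$, so the rows of $X$ indexed by $\cC_0$ are equal. Their common squared norm is $\|X\one_{\cC_0}\|^2/(2d^2)^2=\|\hat H\delta_0\|^2/(2d^2)=\nu/(8d)$. The same argument applies to $\cC_d$, which proves (iv).

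Finally, $X_{x,y}=0$ when $|c-c'|>1$, so suppose $|c-c'|\le1$. If $0<c,c'<d$, then (\ref{eq:dominate}) gives
\[
(\Phi\cK\Phi^\intercal+R)_{x,y}=\frac{\epsilon h_{c,c'}}{2d^2}+\frac\chi2\Bigl((1-\epsilon)h_{c,c'}+ss'h^\lambda_{c,c'}\Bigr)\ge\frac1{4d^4}.
\]
Otherwise this entry equals $h_{c,c'}/(2d^2)$, which is larger than $1/(4d^4)$. By (\ref{eq:error}), it differs from $X_{x,y}/\mu$ by less than $1/(4d^4)$. This proves (ii).
\end{proof}

\subsection{Removing the weights}
Blowing up each vertex of $X$ would give a simple graph that transfers the uniform vector on a large set $U$. To transfer a single vertex $u\in U$, we must also carry the remainder $e_u-\one_U/|U|$. We send it along a second copy of the spin path, placed orthogonally to the blow-up. Before doing so we take a direct product with a complete graph of even order. This preserves transfer because the eigenvalues of that graph are odd (compare \cite{products}), and it supplies the divisibility needed for rounding.

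\begin{proposition}\label{prop:unweighted}
There are a regular graph $G$ on $n=O(d^{158})$ vertices, two vertices $u$ and $v$ at distance $d$, and a time $\tau$ such that $\ee^{\ii\tau A}e_u=e_v$ and $n\tau\in2\pi\Z$.
\end{proposition}
\begin{proof}
Define the integers
\[
Q=2\rho,\quad D=8T^2d^2Q,\quad b=8D^2,\quad K=2d^2b,\quad\omega=4dQ^2-\nu,\quad S=3(K-1)\omega,
\]
and put $\tau=\pi Q/b$. The numbers $p_{x,y}=X_{x,y}/Q$ lie in $D^{-1}\Z\cap[0,\frac12]$, and $\sum_yp_{x,y}=\frac12$. Write $p_y$ for the common value of $p_{x,y}$ over $x\in\cC_0$. By Proposition \ref{prop:weighted}(iv),
\begin{equation}\label{eq:variance}
\sum_yp_y(1-p_y)=\frac12-\frac{\nu}{8dQ^2}=\frac{\omega}{8dQ^2},
\end{equation}
and the same identity holds for the rows indexed by $\cC_d$. In particular $\omega>0$. Both $\omega$ and $S$ are odd.

\emph{Step 1: the blow-up.} For each $x\in\cC$, take a small class $V_x$ of size $b$ and a large class
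\[
W_x=\{x\}\times[D]\times\cB\times\{\pm1\}\times[DS]
\]
of size $bS$. If $x\in\cC_c$, we say that these classes lie in layer $c$. Let $\Omega$ be the disjoint union of all the classes. Define a symmetric matrix $Y_0$ on $\Omega$ whose entries are
\[
0\ \text{ on }V_x\times V_y,\qquad p_{x,y}\ \text{ on }V_x\times W_y\text{ and }W_x\times V_y,\qquad(1-S^{-1})p_{x,y}\ \text{ on }W_x\times W_y .
\]
Every row of $Y_0$ sums to $bS/2$. On vectors that are constant on classes, identified with $\R^\cC\otimes\R^2$, the matrix $\tau Y_0$ acts as
\[
\pi X\otimes\begin{pmatrix}0&S\\1&S-1\end{pmatrix}.
\]
The second factor has the two odd eigenvalues $S$ and $-1$. Let $U$ and $U'$ be the unions of the small classes in layers $0$ and $d$, so that $|U|=|U'|=K$. Proposition \ref{prop:weighted}(iii) gives
\begin{equation}\label{eq:first}
\ee^{\ii\tau Y_0}\one_U=\one_{U'}.
\end{equation}

\emph{Step 2: the second path.} Put $N=3d$, $\gamma_k=\beta_{N,k}$, and $g=b\omega/Q$. We construct orthogonal vectors $f_0,\dots,f_N$ in $\R^\Omega$ and a symmetric matrix $\Pi$ that acts on their span as $gJ_N$.

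Fix $u\in U$ and $v\in U'$, and let
\[
f_0=e_u-\one_U/K,\qquad f_N=e_v-\one_{U'}/K.
\]
Let $f_1$ vanish on the small classes. At the point $(y,j,\iota,s,l)\in W_y$, let it equal $1-p_y$ if $j\le Dp_y$, and $-p_y$ otherwise. Then $f_1$ is supported in layers $0$ and $1$, and it sums to zero on each large class. Define $f_{N-1}$ in the same way from the rows indexed by $\cC_d$. By (\ref{eq:variance}),
\begin{equation}\label{eq:norms}
\|f_0\|^2=\|f_N\|^2=\frac{K-1}K,\qquad\|f_1\|^2=\|f_{N-1}\|^2=\frac{bS\omega}{8dQ^2}.
\end{equation}

Choose distinct $y_2,\dots,y_{N-2}\in\cC$ with $y_k\in\cC_{\lfloor(k+1)/3\rfloor}$. Thus $y_2\in\cC_1$ and $y_{N-2}\in\cC_{d-1}$. For a quaternion $q=\sum_{\iota\in\cB}q_\iota\iota$, let $\sigma_k(q)$ be the vector supported on $W_{y_k}$ with value $sq_\iota$ at $(y_k,j,\iota,s,l)$. Then
\[
\langle\sigma_k(q),\sigma_k(q')\rangle=\tfrac14bS\langle q,q'\rangle .
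\]
Because $\sigma_k(q)$ is odd in $s$, it sums to zero and is orthogonal to $f_1$ and $f_{N-1}$.

By the four-square theorem, choose integral quaternions $\eta$ and $r_3,\dots,r_{N-2}$ with
\[
|\eta|^2=2d\omega\gamma_2^2,\qquad|r_k|=\gamma_k,\qquad r_{N+1-k}=\overline{r_k}.
\]
The last condition is consistent, since $\gamma_{N+1-k}=\gamma_k$ and $N+1$ is odd. Put $\eta_2=\eta$ and $\eta_k=r_k\eta_{k-1}/\gamma_k$ for $3\le k\le N-2$. The product $r_{N-2}\cdots r_3$ cancels in conjugate pairs from the middle outward, so $\eta_{N-2}=\eta$. Let $f_k=\sigma_k(\eta_k)$ for $2\le k\le N-2$. The vectors $f_0,\dots,f_N$ are pairwise orthogonal. Define
\[
\begin{gathered}
\Pi_1=\frac K{K-1}f_1f_0^\intercal,\qquad\Pi_2=\frac2Sf_2f_1^\intercal,\qquad\Pi_{N-1}=\frac2Sf_{N-1}f_{N-2}^\intercal,\qquad\Pi_N=\frac K{K-1}f_Nf_{N-1}^\intercal,\\
\Pi_k=\frac{2\omega}{QS}\sum_{\iota\in\cB}\sigma_k(r_k\iota)\sigma_{k-1}(\iota)^\intercal\qquad(3\le k\le N-2),
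\end{gathered}
\]
and set $\Pi=\sum_{k=1}^N(\Pi_k+\Pi_k^\intercal)$.

Write $\hat f_k=f_k/\|f_k\|$. By orthogonality, $\Pi_k$ annihilates every $\hat f_j$ other than $\hat f_{k-1}$, and $\Pi_k^\intercal$ annihilates every $\hat f_j$ other than $\hat f_k$. We claim that
\begin{equation}\label{eq:hop}
\Pi_k\hat f_{k-1}=\tfrac12g\gamma_k\hat f_k,\qquad\Pi_k^\intercal\hat f_k=\tfrac12g\gamma_k\hat f_{k-1}.
\end{equation}
For $3\le k\le N-2$, this follows from
\[
\Pi_k\sigma_{k-1}(q)=\tfrac g2\sigma_k(r_kq),\qquad\Pi_k^\intercal\sigma_k(q)=\tfrac g2\sigma_{k-1}(\overline{r_k}q).
\]
For $k=1$ and $k=2$, it follows from (\ref{eq:norms}), which gives
\[
\begin{aligned}
\Bigl(\frac K{K-1}\Bigr)^2\|f_0\|^2\|f_1\|^2&=\frac{KbS\omega}{8(K-1)dQ^2}=\frac{3d\,b^2\omega^2}{4Q^2}=\frac{g^2\gamma_1^2}4,\\
\frac4{S^2}\|f_1\|^2\|f_2\|^2&=\frac4{S^2}\cdot\frac{bS\omega}{8dQ^2}\cdot\frac{2d\omega\gamma_2^2\,bS}4=\frac{g^2\gamma_2^2}4 .
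\end{aligned}
\]
The cases $k=N$ and $k=N-1$ are identical. So $\Pi$ acts as $gJ_N$ in the basis $\hat f_0,\dots,\hat f_N$. Since $\tau g=\pi\omega$, equation (\ref{eq:spin}) gives $\ee^{\ii\tau\Pi}f_0=f_N$.

The vector $f_0$, and every vector in the range of $\Pi$, sums to zero on $U$, on $U'$, and on each class outside $U\cup U'$. The columns of $Y_0$ are equal within each of these sets. Therefore $Y_0\Pi=\Pi Y_0=0$ and $Y_0f_0=\Pi\one_U=\Pi\one=0$. The matrix $Y=Y_0+\Pi$ thus has constant row sums, and by (\ref{eq:first}),
\begin{equation}\label{eq:transfer}
\ee^{\ii\tau Y}e_u=\ee^{\ii\tau Y_0}\frac{\one_U}K+\ee^{\ii\tau\Pi}f_0=\frac{\one_{U'}}K+f_N=e_v .
\end{equation}

\emph{Step 3: rounding.} Partition $\Omega$ into cells as follows. The small cells are $\{u\}$, $U\setminus\{u\}$, $\{v\}$, $U'\setminus\{v\}$, and the remaining small classes. The large cells, each of size $DS$, are obtained by fixing the first four coordinates in a large class. The matrix $Y$ is constant on each block, and it vanishes between layers that differ by more than one. We check the hypotheses of Lemma \ref{lem:round}.
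\begin{itemize}
\item Between two small cells, $Y$ is zero.
\item Between a small class $V_x$ outside $U\cup U'$ and a large cell in $W_y$, the entry is $p_{x,y}\in D^{-1}\Z$. Both cell sizes are multiples of $D$.
\item Between $u$ and a large cell in $W_y$, the entry is $\xi=p_y+f_1\in\{0,1\}$, with $f_1$ evaluated on that cell. Between $U\setminus\{u\}$ and the same cell, it is
\[
p_y-\frac{\xi-p_y}{K-1}=\frac{Kp_y-\xi}{K-1}.
\]
Here $Kp_y$ is an integer in $[0,K/2]$, and it is positive if $\xi=1$. So the entry lies in $[0,1]$. Both cell sizes are multiples of $K-1$. The same applies to $v$ and $U'\setminus\{v\}$.
\item Between two large cells, the entries of $Y_0$ and of $\Pi_2,\dots,\Pi_{N-1}$ all lie in $(DS)^{-1}\Z$. Here we use that $Df_1$, $Df_{N-1}$, $f_2$, and $f_{N-2}$ are integer vectors, and that $Q\mid D$. Since $|\eta|\le4d\omega$ and $|r_k|\le2d$, each entry of these $\Pi_k$ has absolute value at most $3d/(K-1)$. The entry of $\Pi$ therefore has absolute value at most $18d^2/(K-1)<1/(2D)$. For cells in equal or adjacent layers, the entry of $Y_0$ lies in $[1/(2D),1/2]$, so that of $Y$ lies in $(0,1)$.
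\end{itemize}
Let $\tilde Y$ be given by Lemma \ref{lem:round}, and let $G$ be the bipartite graph on two copies of $\Omega$ with
\[
A=\begin{pmatrix}0&\tilde Y\\\tilde Y^\intercal&0\end{pmatrix}.
\]
It is regular of degree $bS/2$. Identify $u$ and $v$ with their first copies. On vectors that are constant on cells, $\tilde Y$ and $\tilde Y^\intercal$ both act as $Y$. So (\ref{eq:transfer}) gives
\[
\ee^{\ii\tau A}\begin{pmatrix}e_u\\0\end{pmatrix}=\begin{pmatrix}\cos(\tau Y)e_u\\\ii\sin(\tau Y)e_u\end{pmatrix}=\begin{pmatrix}e_v\\0\end{pmatrix}.
\]

An edge of $G$ changes the layer by at most one, so $\dist(u,v)\ge d$. Conversely, $u$ has a neighbor in a large cell of layer $1$. Every vertex of a large cell has a neighbor in each large cell of the next layer, and some large cell of layer $d-1$ is completely joined to $v$. This gives a path of length $d$, which ends in the first copy of $\Omega$ because $d$ is even.

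Finally, $n=4d^2(d+1)b(S+1)$, so $n\tau\in2\pi\Z$. We have $T=O(d^{12})$ and $Q=O(d^8)$. Hence $D=O(d^{34})$, $b=O(d^{68})$, $K=O(d^{70})$, $\omega=O(d^{17})$, and $S=O(d^{87})$, which gives $n=O(d^{158})$.
\end{proof}

The remaining distances follow from the standard behavior of perfect state transfer under complements \cite{alvir} and Cartesian products \cite{christandl}.

\begin{theorem}\label{thm:pst}
There is an absolute constant $c$ such that, for every $d\ge1$, some connected regular graph with $O(d^c)$ vertices and edges has perfect state transfer between two vertices at distance $d$. The transfer occurs with respect to both the adjacency matrix and the Laplacian. If $4\mid d$, then $O(d^{158})$ vertices suffice.
\end{theorem}
\begin{proof}
For $d\le3$, use the hypercube. Otherwise write $d=d_0+k$ with $4\mid d_0$ and $0\le k\le3$, and let $G$ be the graph of Proposition \ref{prop:unweighted} for distance $d_0$. Its complement $\overline G$ is regular, with adjacency matrix $\overline A=\one\one^\intercal-I-A$. Since $\one\one^\intercal$ commutes with $A$ and $n\tau\in2\pi\Z$, we have $\ee^{\ii\tau\overline A}=\ee^{-\ii\tau}\ee^{-\ii\tau A}$. So $\overline G$ has perfect state transfer at time $\tau$ between $u$ and $v$, which are adjacent in $\overline G$.

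Under Cartesian products, distances add and the matrices $\ee^{\ii\tau A}$ combine by tensor product. The product of $G$ with $k$ copies of $\overline G$ is therefore regular, has at most $n^4$ vertices, and has perfect state transfer at distance $d$. Pass to the component containing the two vertices. In a regular graph $L+A$ is a scalar matrix, so the transfer also occurs for $L$.
\end{proof}

\begin{remark}
There is no conflict with the exponential bound of \cite{oh}. That bound implies that, for large $d$, the distance partition about $u$ in our graphs is not almost equitable.
\end{remark}

\section{Conclusion}
We have shown that the cheapest graphs with Laplacian peak state transfer at distance $d$ have $d^{5+o(1)}$ edges, and that perfect state transfer at distance $d$ is possible in polynomial size for both the adjacency matrix and the Laplacian.

For Laplacian peak state transfer, a factor of order $\log^2d$ still separates our lower bound from the family $P_d$, and we have not determined whether it can be removed. By Proposition \ref{prop:integral}, graphs in a family with $o(d^5)$ edges would need Laplacian eigenvalues in $(0,1)$, none of which may belong to $\ev_L(u,v)$.

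For perfect state transfer, the optimal exponent remains open. The best lower bounds on the number of edges are $\Omega(d^3)$ for the adjacency matrix \cite{coutinho,oh} and $\Omega(d^5/\log^2d)$ for the Laplacian, while our graphs are far too large to be practical. It would be interesting to know whether perfect state transfer can be achieved with the same exponents as peak state transfer.

\end{document}
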